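\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\smin}{s_{\rm min}}
\newcommand{\smax}{s_{\rm max}}

\begin{document}
\title{Asymptotically Tight Converse Results for all Complete--$S$ Pliable Index Coding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subject of this paper is the complete--$S$ Pliable Index CODing problem, PICOD$(t)$. A server holds $m$ messages, every set of messages whose size lies in $S$ is the side information of a user, and each user wants any $t$ messages that it lacks. The optimal code length $\ell^*$ was known for special sets $S$, chiefly intervals and complements of intervals. Here $S$ is arbitrary.

Let $T=\{m-s-j: s\in S,\ 0\le j<t\}$, and let $h$ be the largest number of consecutive multiples of one integer that lie in $[1:m]\setminus T$. With no restriction on the code, we show that
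(i) $\ell^*=m-h$ whenever $h\ge\lfloor m/2\rfloor$, and
(ii) $m-h-O(m^{2/3}\log^5 m)\le\ell^*\le m-h$ for every $S$ and $t$.
An explicit scalar linear code is therefore optimal up to a factor $1+o(1)$, uniformly over all complete--$S$ problems. The threshold in (i) is sharp for every even $m\ge8$, and the error in (ii) cannot be $o(\sqrt m)$. The converse comes from a combinatorial result: the sizes of the members of a union-closed family contain a homogeneous arithmetic progression almost as long as the covering number of the family.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
In index coding~\cite{BK,BBJK} a server broadcasts over a noiseless link to users who already hold some of its messages and who request specific other ones. Brahma and Fragouli~\cite{BF} introduced a pliable version, PICOD$(t)$, in which any $t$ new messages will do. It describes services, such as content feeds, whose users only ask for something new. The freedom to choose the demands shortens the codes. It also makes converse bounds harder to prove, since they must hold for every choice of demands.

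The complete--$S$ problem is the basic symmetric instance. It arises when the server knows only that the number of messages held by a user belongs to a set $S$. Liu and Tuninetti~\cite{LT} solved it for several shapes of $S$ and left the general case open. We determine its optimal length asymptotically for every $S$, and exactly whenever that length is below $m/2$.

\subsection{Past Work on PICOD}
Codes whose length is polylogarithmic in the number of users, for fixed $t$, were given in~\cite{BF,SF}. For the complete--$S$ problem the main result of~\cite{LT} is that
\begin{equation}\label{eq:LT}
\ell^*=\min\{\smax+t,\ m-\smin\}\qquad\text{when } S=[\smin:\smax].
\end{equation}
That paper also treats complements of intervals, and some sets whose converse follows from~\eqref{eq:LT} by discarding users. For general $S$ it proposes to partition $S$ and to serve each part by uncoded messages or by an MDS code. Eghbal et al.~\cite{EVOS} extended the case $|S|=1$ to messages that come in groups.

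For arbitrary $S$ and $t=1$, the bound $\ell^*\ge|S|$ appears in~\cite{LT17} and was rederived by Sowjanya and Krishnan~\cite{SK}. Ong et al.~\cite{OVKS,OVSK} gave a converse for every PICOD$(1)$ in terms of decoding chains with skipped messages. It involves an optimization over all demands, which they carry out when the absent users are few or suitably nested. To our knowledge, the explicit bounds available for general $S$ leave a gap linear in $m$, even when $|S|=2$.

The combinatorial quantity behind our converse is the rank of an intersection-closed family with prescribed set sizes. It arises in F\"uredi's method for restricted intersections~\cite{Fur}; see Kupavskii and Terekhov~\cite{KT} for recent work. Prescribing the sizes by a congruence was studied in~\cite{NSZ,BGG}. For the unions of pairwise disjoint sets, our question becomes one about progressions in subset sums, the subject of~\cite{SV,CFP}.

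\subsection{Contributions}
We compare $\ell^*$ with the length $m-h$ of a simple linear code, and prove two converse results.

\paragraph*{Exact Converse}
The code is optimal whenever $m-h\le\lceil m/2\rceil$, whatever the shape of $S$. It is also optimal under a second condition, which includes~\eqref{eq:LT}. The proof extends a lemma of~\cite{LT}, which produces one union of a prescribed size, to a whole interval of sizes.

\paragraph*{Converse for Arbitrary $S$}
The code is always within $O(m^{2/3}\log^5m)$ of optimal. This is our main result. It shows that long arithmetic progressions of absent sizes account, to first order, for everything that any code can gain.

We do not obtain an exact formula for every $S$. We show by examples that $m-h$ is not such a formula.

\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:hyper} turns codes into hypergraphs. Sections~\ref{sec:exact} and~\ref{sec:general} prove the two converse theorems, Section~\ref{sec:limits} gives the examples, and Section~\ref{sec:conclusion} lists open questions. Two auxiliary lemmas are proved in the Appendix.

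\subsection{Notation}
We write $[a:b]$ for the set of integers from $a$ to $b$, and $[b]=[1:b]$. For sets of integers, $X+Y=\{x+y:x\in X,\ y\in Y\}$. Logarithms are to base $2$. A prime power is a number $p^j$ with $p$ prime and $j\ge1$. Results of~\cite{LT} are numbered as in its arXiv version of October 2018.

\section{System Model}\label{sec:model}
The server has $m\ge2$ independent uniform messages $w_1,\dots,w_m$ of $\kappa$ bits each. Fix $t\in[m]$ and a nonempty $S\subseteq[0:m-t]$. There is one user for each $A\subseteq[m]$ with $|A|\in S$, and this user knows $(w_i)_{i\in A}$.

A code of length $\ell$ maps the messages to a codeword of $\ell\kappa$ bits. It is \emph{valid} if for each user $A$ there is a set $D(A)\subseteq[m]\setminus A$ of size $t$ such that $(w_i)_{i\in D(A)}$ is a function of the codeword and of $(w_i)_{i\in A}$. The optimal length $\ell^*$ is the infimum of $\ell$ over all $\kappa$ and all valid codes, linear or not. Decoding errors are discussed in Remark~\ref{rem:error}.

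Our bounds depend on $S$ and $t$ only through the set
\[
T:=\{m-s-j:\ s\in S,\ j\in[0:t-1]\}\subseteq[m].
\]
A \emph{homogeneous progression} with $k$ terms is a set $\{ad,(a+1)d,\dots,(a+k-1)d\}$, where $a,d\ge1$ are integers. Define
\begin{align*}
h&:=\text{the largest size of a homogeneous progression in }[m]\setminus T,\\
b&:=\text{the largest number of consecutive integers in }[m]\setminus T,
\end{align*}
with $h=b=0$ if $T=[m]$. Thus $b\le h$. Both are found from $T$ in $O(m\log m)$ steps, by scanning the multiples of each $d$.

\section{Main Results and Discussion}\label{sec:main}

\subsection{Achievability}
\begin{prop}[Achievable scheme]\label{prop:ach}
Every complete--$S$ PICOD$(t)$ has a valid scalar linear code of length $m-h$.
\end{prop}
\begin{IEEEproof}
If $h=0$, send all the messages. Otherwise let $\{ad,\dots,nd\}\subseteq[m]\setminus T$ be a homogeneous progression with $n=a+h-1$, and work over a field of size $2^\kappa\ge m$. Form $n$ disjoint groups of $d$ messages and choose a leader in each. The server sends
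\begin{itemize}
\item the $m-nd$ messages outside the groups;
\item for each group, the differences between the leader and the other $d-1$ messages;
\item $a-1$ combinations of the $n$ leaders, given by a Vandermonde matrix with distinct nodes.
\end{itemize}
The length is $m-nd+n(d-1)+a-1=m-h$.

Consider a user with $s$ messages, and let $j$ be the number of groups from which it has none. It learns every message outside these $j$ groups. If $j\le a-1$, it also solves for the $j$ unknown leaders, and so gains $m-s\ge t$ messages. If $j\ge a$, then $jd\notin T$. Since $jd\le m-s$, this forces $jd\le m-s-t$, and the user gains at least $m-s-jd\ge t$ messages.
\end{IEEEproof}

\begin{rem}
The best version of the partition scheme of~\cite[Proposition~1]{LT} has length $m-b$, which corresponds to $d=1$. The idea of letting only unions of groups go unserved is that of the truncated nested instances of~\cite{OVKS}, and we claim no novelty for it. Our contribution is the converse.
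\end{rem}

\subsection{Converse for the complete--$S$ PICOD$(t)$}
\begin{thm}[Exact converse]\label{thm:exact}
The following hold for every complete--$S$ PICOD$(t)$.
\begin{enumerate}
\item[(i)] $\ell^*\ge\min\{m-b,\lceil m/2\rceil\}$. Consequently, $\ell^*=m-h$ whenever $h\ge\lfloor m/2\rfloor$.
\item[(ii)] If $b<m/2$ and $T$ contains $m-2b$ consecutive integers larger than $b$, then $\ell^*=m-b=m-h$.
\end{enumerate}
\end{thm}
Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}.

\begin{thm}[Converse for arbitrary $S$]\label{thm:general}
There is an absolute constant $c$ such that every complete--$S$ PICOD$(t)$ satisfies
\[
m-h-c\,m^{2/3}\log^5m\ \le\ \ell^*\ \le\ m-h .
\]
Moreover, $\ell^*=\bigl(1-O(m^{-1/3}\log^5m)\bigr)(m-h)$, uniformly in $S$ and $t$.
\end{thm}
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. It is an asymptotic statement; neither $c$ nor the power of the logarithm has been optimized.

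\begin{rem}
If $S=[\smin:\smax]$, then $b=\max\{m-\smax-t,\smin\}$, and either $b\ge m/2$ or $T\supseteq[b+1:m-b]$. Hence Theorem~\ref{thm:exact} contains~\eqref{eq:LT}. Here are two instances with $t=1$ that~\eqref{eq:LT} does not settle. For $m=20$ and $S=\{2,15\}$, discarding users and applying~\eqref{eq:LT} gives $\ell^*\ge5$, while Theorem~\ref{thm:exact} gives $\ell^*=8$. For $m=3k$ and $S=\{k,2k\}$, it gives $\ell^*\ge k+1$, while $h=k$ and Theorem~\ref{thm:general} gives $\ell^*=2k-o(k)$.
\end{rem}

\begin{rem}
By Theorem~\ref{thm:exact}(i), the partition scheme is optimal whenever $\ell^*<\lceil m/2\rceil$, and it never loses more than a factor $2$. This factor is approached when $t=1$, $m$ is even and $S$ consists of the odd sizes, because then $b=1$ and $h=m/2$. The scheme already fails to be optimal for small $m$. With $t=1$, we get $\ell^*=2$ for $m=4$, $S=\{1,3\}$, by sending $w_1+w_2$ and $w_3+w_4$. We get $\ell^*=3$ for $m=5$, $S=\{0,2,4\}$, by also sending $w_5$. These values correct the entries $3$ and $4$ in~\cite[Proposition~5 and Table~I]{LT}.
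\end{rem}

The next result shows that the threshold in Theorem~\ref{thm:exact}(i) cannot be lowered, and that Theorem~\ref{thm:general} needs an error term that grows as a power of $m$.

\begin{prop}[Limits of the formula $m-h$]\label{prop:limits}
Let $t=1$.
\begin{enumerate}
\item[(i)] For every even $m\ge8$ there is an $S$ with $h=m/2-1$ and $\ell^*=m-h-1$.
\item[(ii)] For every $k\ge1$ and $m=2k(k+1)$ there is an $S$ with $\ell^*\le m-h-\sqrt{m/2}+2$.
\end{enumerate}
\end{prop}
The examples are in Section~\ref{sec:limits}.

\section{From Codes to Hypergraphs}\label{sec:hyper}

\subsection{Hypergraph Preliminaries}
A \emph{hypergraph} $G$ is a finite family of nonempty finite sets, called edges. Its vertex set $V(G)$ is the union of all its edges. A \emph{union of $G$} is the union of a possibly empty subfamily, and $\Sigma(G)$ is the set of sizes of the unions of $G$. A \emph{cover} is a set that meets every edge, and $\tau(G)$ is the least size of a cover. An edge is \emph{minimal} if it contains no other edge. Two vertices are equivalent if they lie in exactly the same edges; the equivalence classes are the \emph{classes} of $G$. Put
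\[
G-A:=\{e\in G:e\cap A=\emptyset\},\quad
G[B]:=\{e\in G:e\subseteq B\},\quad
G/B:=\{e\setminus B:e\in G,\ e\not\subseteq B\}.
\]
We use four elementary properties. The inclusion--exclusion argument behind the last one is familiar in this setting; see for example~\cite{NSZ}.
\begin{enumerate}
\item[P1.] $\tau(G)-|A|\le\tau(G-A)\le\tau(G)$. In particular, deleting vertices one at a time brings $\tau$ to any prescribed value in $[0:\tau(G)]$.
\item[P2.] Let $B$ and $Z$ be disjoint and let $G'=(G-Z)/B$. Then $\tau(G')\ge\tau(G)-|Z|-\tau(G[B])$. Also, $|U|+\Sigma(G')\subseteq\Sigma(G)$ for every union $U$ of $G$ with $B\subseteq U\subseteq B\cup Z$.
\item[P3.] There are $\tau(G)$ edges, each of which has a \emph{private vertex}, that is, a vertex in none of the others.
\item[P4.] An integer divides all elements of $\Sigma(G)$ if and only if it divides the sizes of all classes.
\end{enumerate}
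\begin{IEEEproof}[Proof of the properties]
For P1, a cover of $G-A$ together with $A$ covers $G$.

For P2, a cover of $G'$, a cover of $G[B]$ and $Z$ together cover $G$. A union of $G'$ has the form $U'\setminus B$, where $U'$ is a union of $G-Z$. Then $U\cup U'$ is a union of $G$ of size $|U|+|U'\setminus B|$.

For P3, take a smallest cover. For each of its vertices, some edge meets the cover in that vertex only.

For P4, every union is a disjoint union of classes, which gives one direction. Conversely, let a class $C$ lie in the edges $e_1,\dots,e_k$, and let $W$ be the union of all other edges. Then $C=\bigcap_i(e_i\setminus W)$, so
\[
|C|=\sum_{\emptyset\ne P\subseteq[k]}(-1)^{|P|+1}\Bigl(\Bigl|W\cup\bigcup_{i\in P}e_i\Bigr|-|W|\Bigr).
\]
This is an integer combination of elements of $\Sigma(G)$.
\end{IEEEproof}

\subsection{The Hypergraph of a Valid Code}
The following lemma restates the decoding chain argument of~\cite{BBJK,LT,OVSK} in the form we need.

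\begin{lemma}\label{lem:code}
For every valid code of length $\ell$ there is a hypergraph $H$ with $V(H)\subseteq[m]$ such that $\Sigma(H)\cap T=\emptyset$ and $\ell\ge m-\tau(H)$.
\end{lemma}
\begin{IEEEproof}
Call $F\subseteq[m]$ \emph{closed} if $D(A)\subseteq F$ for every user $A\subseteq F$. Let the edges of $H$ be the complements of the closed sets other than $[m]$. Intersections of closed sets are closed, so the complement of every union of $H$ is closed.

A closed set $F$ with $|F|\ge s$, where $s\in S$, contains a user $A$ of size $s$ together with $D(A)$. Hence $|F|\ge s+t$. No closed set therefore has size in $[s:s+t-1]$, which says that $\Sigma(H)\cap T=\emptyset$.

Give a decoder the codeword and the messages indexed by a smallest cover of $H$. Let it repeatedly run the decoder of any user whose side information it knows. The set it eventually knows is closed and meets every edge, so it equals $[m]$. Thus $(\ell+\tau(H))\kappa$ bits determine all $m\kappa$ message bits.
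\end{IEEEproof}

\begin{rem}\label{rem:error}
Suppose the users are only required to be all correct with probability at least $1-\epsilon$, where $\epsilon<1$. The decoder above then recovers at least $(1-\epsilon)2^{m\kappa}$ message tuples, so $\ell\ge m-\tau(H)+\kappa^{-1}\log(1-\epsilon)$. All our converse bounds therefore persist as $\kappa\to\infty$.
\end{rem}

\section{Exact Converse: Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
We start from a lemma of Liu and Tuninetti, stated here for the complementary sets. Its short proof is recalled in the Appendix.

\begin{lemma}[{\cite[Lemma~4]{LT}}]\label{lem:LT}
Let $I_1,\dots,I_{\alpha+1}$ be subsets of a set $I$ of size $\alpha\ge0$. Then $|P|+|\bigcup_{i\in P}I_i|=\alpha+1$ for some nonempty $P\subseteq[\alpha+1]$.
\end{lemma}

Applying it after a greedy choice of some of the sets gives many sizes instead of one.

\begin{lemma}\label{lem:window}
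Let $G$ consist of $r\ge1$ edges, each with a private vertex, and let $\alpha=|V(G)|-r$.
\begin{enumerate}
\item[(i)] If $\alpha<r$, then $[\alpha+1:\alpha+r]\subseteq\Sigma(G)$.
\item[(ii)] If $\alpha\ge r$, then $\Sigma(G)$ meets $[r+j:\alpha+1+j]$ for every $j\in[0:r-1]$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix one private vertex in each of the edges $e_1,\dots,e_r$, and let $I$ consist of the other $\alpha$ vertices. For $P\subseteq[r]$ put $I(P)=I\cap\bigcup_{i\in P}e_i$. The union indexed by $P$ has size $|P|+|I(P)|$.

(i) Fix $j\in[0:r-1]$. Choose $j$ distinct indices in turn, each covering a new vertex of $I$ as long as one remains. This gives $P_0$ with $|P_0|=j$ and $\gamma:=|I(P_0)|\ge\min\{j,\alpha\}$. Whether $\gamma\ge j$ or $\gamma=\alpha$, we have $r-j\ge\alpha-\gamma+1$. We may thus apply Lemma~\ref{lem:LT} to $I'=I\setminus I(P_0)$ and to $\alpha-\gamma+1$ of the sets $e_i\cap I'$ with $i\notin P_0$. It gives $P_1$, disjoint from $P_0$, with $|P_1|+|I(P_1)\cap I'|=\alpha-\gamma+1$. The union indexed by $P_0\cup P_1$ has size $j+\gamma+(\alpha-\gamma+1)=\alpha+1+j$.

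(ii) Erase $\alpha-r+1$ vertices of $I$ from all the edges. By (i), the resulting hypergraph has a union of size $r+j$. Restoring the erased vertices adds at most $\alpha-r+1$ to its size.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
Take a valid code and let $H$ be given by Lemma~\ref{lem:code}.

(i) Suppose $r:=\tau(H)>m/2$. The $r$ edges given by P3 have $\alpha\le m-r<r$. By Lemma~\ref{lem:window}(i), $[m]\setminus T$ contains $r$ consecutive integers, so $r\le b$. Hence in all cases $\tau(H)\le\max\{b,\lfloor m/2\rfloor\}$, which gives the lower bound. If $h\ge\lfloor m/2\rfloor$, this maximum is at most $h$, and Proposition~\ref{prop:ach} gives $\ell^*=m-h$.

(ii) By assumption $[b+1+j:m-b+j]\subseteq T$ for some $j\ge0$, and $j\le b$ because $T\subseteq[m]$. Suppose $\tau(H)\ge r:=b+1$, and take $r$ of the edges given by P3. If $\alpha<r$, Lemma~\ref{lem:window}(i) contradicts the definition of $b$. Otherwise, since $\alpha+1\le m-b$, Lemma~\ref{lem:window}(ii) gives a union with size in $T$, again a contradiction. So $\tau(H)\le b$, and $m-b\le\ell^*\le m-h\le m-b$.
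\end{IEEEproof}

\section{Complete--$S$ PICOD$(t)$ with Arbitrary $S$: Proof of Theorem~\ref{thm:general}}\label{sec:general}
Throughout this section, hypergraphs have at most $m$ vertices, and
\[
K=\lceil\log m\rceil,\quad \lambda=\lceil m^{1/3}\rceil,\quad N=22\lambda^2,\quad M=18K^2N,\quad L=66K^2M+1.
\]
Put $\Delta=(2K+4)L$, so that $\Delta=O(m^{2/3}\log^5m)$. The key result is the following.

\begin{prop}[Progressions among the sizes of unions]\label{prop:AP}
If $\tau(H)>\Delta$, then $\Sigma(H)$ contains a homogeneous progression with at least $\tau(H)-\Delta$ terms.
\end{prop}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:AP}, the hypergraph of Lemma~\ref{lem:code} has $\tau(H)\le h+\Delta$. Hence $\ell^*\ge m-h-\Delta$, and Proposition~\ref{prop:ach} gives the upper bound. For the last assertion, either $h\ge\lfloor m/2\rfloor$ and $\ell^*=m-h$ by Theorem~\ref{thm:exact}, or $m-h>m/2$ and the relative error is at most $2\Delta/m$.
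\end{IEEEproof}

For $d\in[\lambda]$, a \emph{$d$-segment} is a set $\{ad,(a+1)d,\dots,(a+2\lambda)d\}$ with $a\ge0$ an integer. The plan is to set aside a part of $H$ that realizes a $d$-segment at a small cost in $\tau$. We then arrange that the rest has edges of size at most $\lambda$ and only unions of size divisible by $d$. Adding its edges one at a time slides the segment along a long progression.

The main difficulty is that the terms must be multiples of the common difference. Private vertices alone do not ensure this: disjoint pairs, each enlarged by one common vertex, have only nonempty unions of odd size. The first two ingredients below use the covering number to overcome it.

\subsection{Converse Main Ingredient 1: Stable Hypergraphs}
For a prime power $q$, a \emph{$q$-class} is a class whose size is not divisible by $q$. Let $\nu(G)$ be the number of classes and $\nu_q(G)$ the number of $q$-classes. Every class of $G-A$ is a union of classes of $G$, and every $q$-class of $G-A$ contains a $q$-class of $G$. So none of these counts increases when we pass from $G$ to $G-A$.

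A $q$-class of $G$ \emph{survives} $A$ if it lies in a class of $G-A$ that contains no other $q$-class of $G$. This notion depends on $q$. We call $G$ \emph{stable} if, for every prime power $q$ and every $A$ with $|A|\le M$, at least half of the $q$-classes survive $A$.

Let $Q(G)$ be a set of $2K$ prime powers with the smallest values of $\nu_q(G)$. An integer in $[m]$ has at most $K$ prime power divisors, so $\sum_{q\in Q(G)}\nu_q(G)\ge K\nu(G)$. The largest summand is at least $\nu(G)/2$, and hence
\begin{equation}\label{eq:light}
\nu_q(G)\ge\nu(G)/2\qquad\text{for every prime power }q\notin Q(G).
\end{equation}

\begin{lemma}\label{lem:stable}
For every $G$ there is a set $A_0$ with $|A_0|<L$ such that $G-A_0$ is stable.
\end{lemma}
\begin{IEEEproof}
Define
\[
\Phi(G)=(1+\nu(G))\prod_{q\in Q(G)}(1+\nu_q(G)).
\]
The set $Q(G)$ minimizes this product among all sets of $2K$ prime powers. Also, $1\le\Phi(G)\le(m+1)^{2K+1}\le2^{6K^2}$.

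Suppose that stability fails for $q$ and $A$, and let $f>\nu_q(G)/2$ be the number of $q$-classes that do not survive. Each of them either misses $V(G-A)$ or shares a class of $G-A$ with another of them. Thus both $\nu_q$ and $\nu$ drop by at least $f/2>\nu_q(G)/4$. If $q\in Q(G)$, we use $\nu_q(G-A)<\frac34\nu_q(G)$. If $q\notin Q(G)$, then~\eqref{eq:light} gives $\nu(G-A)<\frac78\nu(G)$. For $x\ge1$ we have $1+\frac78x\le\frac{15}{16}(1+x)$. Bounding $\Phi(G-A)$ by the product over the old set $Q(G)$, we get in both cases
\[
\Phi(G-A)\le\tfrac{15}{16}\,\Phi(G).
\]
Since $(16/15)^{11}>2$, we reach a stable hypergraph after at most $66K^2$ such deletions. They remove at most $66K^2M<L$ vertices.
\end{IEEEproof}

\subsection{Converse Main Ingredient 2: Finding a Segment}
We use Tur\'an's bound, by which a graph with $p$ vertices and at most $f$ edges has an independent set of size at least $p^2/(p+2f)$. We also use the following result of Lev.

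\begin{lemma}[{\cite[Corollary~1]{Lev}}]\label{lem:Lev}
Let $k,l\ge1$ and $n\ge3$ be integers. Let each of $X_1,\dots,X_k\subseteq[0:l]$ have at least $n$ elements and lie in no arithmetic progression with difference greater than $1$. If $k\ge2\lceil(l-1)/(n-2)\rceil$, then $X_1+\dots+X_k$ contains $k(n-1)$ consecutive integers.
\end{lemma}

The next proof tests each random sample against all the others, a device in the spirit of Clarkson's sampling argument~\cite{Cla}.

\begin{lemma}\label{lem:segment}
If $\tau(G)\ge L$, then there are $d\in[\lambda]$, a union $B$ of $G$, and a set $Z$ disjoint from $B$ with $|Z|\le8\lambda^2$, such that
\begin{enumerate}
\item[(i)] $G$ has a minimal edge whose size is divisible by $d$;
\item[(ii)] the sizes of the unions $U$ of $G$ with $B\subseteq U\subseteq B\cup Z$ include a $d$-segment.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $G_0=G-A_0$ be given by Lemma~\ref{lem:stable}. It is nonempty by P1. Let $d$ be the greatest common divisor of its class sizes. Every union of $G_0$ has size divisible by $d$, and a minimal edge of $G_0$ is minimal in $G$. This gives (i). The bound $d\le\lambda$ is shown in Step~4.

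\emph{Step 1: sampling classes.}
Form a random \emph{bundle} of classes of $G_0$ as follows. Draw $6K$ classes uniformly from all classes. For each $q\in Q(G_0)$ with $\nu_q(G_0)>0$, draw $6K$ more uniformly from the $q$-classes. All draws are independent, with repetition allowed. A bundle has at most $6K(2K+1)\le18K^2$ members.

Let $\mathcal P$ consist of the prime powers $q\le m$ that do not divide $d$, together with one prime power larger than $m$. Then $1\le|\mathcal P|\le m$, and $\nu_q(G_0)>0$ for all $q\in\mathcal P$. Call a bundle \emph{good for $A$} if, for every $q\in\mathcal P$, it contains a $q$-class that survives $A$.

Fix $A$ with $|A|\le M$, and fix $q\in\mathcal P$. If $q\in Q(G_0)$, consider the $6K$ draws made for $q$; otherwise consider the $6K$ draws from all classes. By stability and~\eqref{eq:light}, each of these is a $q$-class surviving $A$ with probability at least $1/4$. So the bundle fails to be good for $A$ with probability at most
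\[
m(3/4)^{6K}\le m\,2^{-2K}\le1/2.
\]

Fix a representative vertex in each class of $G_0$, and take $N$ independent bundles. Let $A_i$ be the set of representatives of the classes in all bundles other than the $i$-th. Then $|A_i|\le M$, and $A_i$ is independent of the $i$-th bundle. Call $i$ \emph{good} if the $i$-th bundle is good for $A_i$. Each index is good with probability at least $1/2$, so we can fix an outcome with at least $11\lambda^2$ good indices.

\emph{Step 2: each good index realizes the divisor $d$.}
For $i\in[N]$ put
\[
V_i=V(G_0-A_i),\qquad Z_i=V_i\setminus\bigcup_{j\ne i}V_j,\qquad
G_i=\{e\cap Z_i:e\in G_0-A_i\}\setminus\{\emptyset\}.
\]
The sets $Z_i$ are pairwise disjoint, and each is a union of classes of $G_0$. The classes of $G_i$ are the nonempty intersections of $Z_i$ with the classes of $G_0-A_i$. They are unions of classes of $G_0$, so their sizes are divisible by $d$.

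Let $i$ be good and $q\in\mathcal P$. Let $C$ be a $q$-class in the $i$-th bundle that survives $A_i$, so that $C\subseteq V_i$. For $j\ne i$ the representative of $C$ belongs to $A_j$, so no edge of $G_0-A_j$ meets $C$. Therefore $C\subseteq Z_i$; in particular, $Z_i\ne\emptyset$. The class of $G_i$ containing $C$ contains no other $q$-class of $G_0$, so its size is not divisible by $q$.

The greatest common divisor of the class sizes of $G_i$ is thus a multiple of $d$ in $[m]$ with no divisor in $\mathcal P$. It must equal $d$. By P4,
\begin{equation}\label{eq:gcd}
\gcd\Sigma(G_i)=d\qquad\text{for every good }i.
\end{equation}

\emph{Step 3: making the sizes add.}
At most $m/\lambda\le\lambda^2$ of the sets $Z_i$ have more than $\lambda$ vertices. Choose a set $R$ of $10\lambda^2$ good indices with $|Z_i|\le\lambda$. Define a graph on $R$: for each vertex of $G_0$ that lies in at least two of the sets $V_i$, $i\in R$, join one pair of such indices. The graph has at most $m\le\lambda^3$ edges. Since
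\[
\frac{100\lambda^4}{10\lambda^2+2\lambda^3}\ge8\lambda,
\]
it has an independent set $J$ of size $8\lambda$. Put
\[
B=\bigcup_{j\in[N]\setminus J}V_j,\qquad Z=\bigcup_{i\in J}Z_i.
\]
Then $B$ is a union of $G_0$, so $d$ divides $|B|$. Also, $Z\cap B=\emptyset$ and $|Z|\le8\lambda^2$.

For $i\in J$ we claim that $V_i\setminus B=Z_i$. A vertex outside $B$ can lie in $V_j$ only for $j\in J$. If it lay in two of these sets, the pair joined for it would be inside $J$, which is impossible. This proves the claim.

Now choose any union $U_i$ of $G_0-A_i$ for each $i\in J$. Then $B\cup\bigcup_{i\in J}U_i$ is a union of $G$ between $B$ and $B\cup Z$, of size $|B|+\sum_{i\in J}|U_i\cap Z_i|$. The sizes in (ii) therefore include the sumset
\begin{equation}\label{eq:sumset}
|B|+\sum_{i\in J}\Sigma(G_i).
\end{equation}

\emph{Step 4: the segment.}
For $i\in J$, the set $\Sigma(G_i)\subseteq[0:\lambda]$ contains $0$ and the positive number $|Z_i|$. In particular $d\le\lambda$. Split $J$ into $4\lambda$ pairs $\{i,i'\}$. Each set $(\Sigma(G_i)+\Sigma(G_{i'}))/d$ lies in $[0:2\lambda]$, has at least three elements, contains $0$, and has greatest common divisor $1$ by~\eqref{eq:gcd}. By Lemma~\ref{lem:Lev} with $(k,l,n)=(4\lambda,2\lambda,3)$, the sum of these sets contains $8\lambda\ge2\lambda+1$ consecutive integers. Since $d$ divides $|B|$, the set~\eqref{eq:sumset} contains a $d$-segment.
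\end{IEEEproof}

\subsection{Converse Main Ingredient 3: Reducing the Difference}
Sizes that are not multiples of $d$ let us replace $d$ by a proper divisor. Steps of this kind are standard in the study of subset sums~\cite{SV,CFP}. The version we need is proved in the Appendix.

\begin{lemma}\label{lem:arith}
Let $X$ be a $d$-segment.
\begin{enumerate}
\item[(i)] If $Y$ is a $d'$-segment, then $X+Y$ contains a $\gcd(d,d')$-segment.
\item[(ii)] If none of $\delta_1,\dots,\delta_d\in[\lambda]$ is divisible by $d$, then $X+\{0,\delta_1\}+\dots+\{0,\delta_d\}$ contains a $d'$-segment for some proper divisor $d'$ of $d$.
\end{enumerate}
\end{lemma}

A \emph{$d$-obstruction} is an inclusion-minimal family of edges whose union has size not divisible by $d$. To apply Lemma~\ref{lem:arith}(ii) we will need $d$ obstructions, so it matters that they get smaller as $d$ grows.

\begin{lemma}\label{lem:obstruction}
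Let $d\in[\lambda]$. A $d$-obstruction whose edges have size at most $\lambda$ has at most $2\lambda^2/d$ vertices.
\end{lemma}
\begin{IEEEproof}
Let the edges be $e_1,\dots,e_k$. It suffices to show that $(k-1)d\le\lambda$, because then $k\lambda\le(\lambda/d+1)\lambda\le2\lambda^2/d$. We may assume $k\ge2$.

By minimality and inclusion--exclusion, $|\bigcap_{i\in P}e_i|$ is divisible by $d$ for every nonempty $P\subsetneq[k]$, but not for $P=[k]$. So for each $i$ there is a vertex $v_i$ that lies in all the edges except $e_i$. The vertices $v_2,\dots,v_k$ belong to $k-1$ different classes of $\{e_1,\dots,e_{k-1}\}$, all contained in $e_1$. By minimality and P4, each of these classes has at least $d$ vertices. Hence $(k-1)d\le|e_1|\le\lambda$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:AP}}
We maintain an integer $d\in[\lambda]$, a $d$-segment $X$ and a hypergraph $G$ such that
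\begin{equation}\label{eq:inv}
X+\Sigma(G)\subseteq\Sigma(H).
\end{equation}
The vertex set of $G$ never grows, and $d$ is only ever replaced by a proper divisor. The latter happens at most $\log\lambda\le K$ times in total.

We first record how Lemma~\ref{lem:segment} is used. Suppose that $\tau(G-A)=L$, and apply the lemma to $G-A$. It gives $d'$, $B$, $Z$ and a $d'$-segment $Y$. As $B$ misses $A$, we have $G[B]\subseteq G-A$, so $\tau(G[B])\le L$. Also $|Z|\le8\lambda^2\le L$. By P2, the hypergraph $G'=(G-Z)/B$ satisfies
\begin{equation}\label{eq:extract}
Y+\Sigma(G')\subseteq\Sigma(G),\qquad\tau(G')\ge\tau(G)-2L.
\end{equation}

\emph{Initialization.}
By P1, choose $A$ with $\tau(H-A)=L$. Applying~\eqref{eq:extract} to $H$ gives $d$, $X$ and $G$ that satisfy~\eqref{eq:inv}, with $\tau(G)\ge\tau(H)-2L$.

\emph{Stage 1: making the edges small.}
Let $G_{\le}$ consist of the edges of $G$ of size at most $\lambda$. While $\tau(G_{\le})\le\tau(G)-L$, do the following. By P1, a smallest cover of $G_{\le}$ extends to a set $A$ with $\tau(G-A)=L$. Every edge of $G-A$ has more than $\lambda$ vertices. Apply Lemma~\ref{lem:segment} to $G-A$ to obtain $d'$, $Y$ and $G'$ as in~\eqref{eq:extract}, and a minimal edge $e$ of $G-A$ with size divisible by $d'$. This edge is also minimal in $G$. There are two cases.
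\begin{itemize}
\item If $d$ divides $d'$, replace $(X,G)$ by $(X+|e|,G/e)$. The new set $X$ is again a $d$-segment. By P2 with $B=e$ and $Z=\emptyset$, relation~\eqref{eq:inv} is preserved and $\tau$ drops by at most $\tau(G[e])=1$. More than $\lambda$ vertices disappear, so this case occurs at most $m/\lambda\le\lambda^2$ times.
\item Otherwise $\gcd(d,d')$ is a proper divisor of $d$. By Lemma~\ref{lem:arith}(i), replace $X$ by a $\gcd(d,d')$-segment in $X+Y$. Replace $d$ by $\gcd(d,d')$ and $G$ by $G'$. Relation~\eqref{eq:inv} is preserved and $\tau$ drops by at most $2L$.
\end{itemize}
When the loop ends, replace $G$ by $G_{\le}$. This preserves~\eqref{eq:inv} and lowers $\tau$ by less than $L$. From now on all edges have size at most $\lambda$.

\emph{Stage 2: making the sizes divisible.}
Greedily choose $d$-obstructions of $G$ with pairwise disjoint vertex sets, until $d$ have been chosen or no further one exists. Let $Z$ be the set of all their vertices. By Lemma~\ref{lem:obstruction}, $|Z|\le2\lambda^2$. Again there are two cases.
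\begin{itemize}
\item Suppose that $d$ obstructions were chosen. Omitting one edge from the $i$-th leaves a union whose size $u_i$ is divisible by $d$. The full union has size $u_i+\delta_i$, where $\delta_i\in[\lambda]$ is not divisible by $d$. By disjointness, every element of $\sum_i(u_i+\{0,\delta_i\})$ is the size of a union of $G$ inside $Z$. By Lemma~\ref{lem:arith}(ii), the sum of this set and $X$ contains a $d'$-segment $X'$ for a proper divisor $d'$ of $d$. Replace $(d,X,G)$ by $(d',X',G-Z)$ and repeat Stage~2. By P2 with $B=\emptyset$, relation~\eqref{eq:inv} is preserved and $\tau$ drops by at most $2\lambda^2\le2L$.
\item Suppose that fewer were chosen. Then $G-Z$ has no $d$-obstruction, so all its unions have size divisible by $d$. Replace $G$ by $G-Z$, which preserves~\eqref{eq:inv} and lowers $\tau$ by at most $2\lambda^2$. This ends Stage~2.
\end{itemize}

\emph{Stage 3: sliding the segment.}
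Each of the at most $K$ reductions of $d$ has cost at most $2L$. Since $3\lambda^2\le L$, the final value $r=\tau(G)$ satisfies
\[
r\ge\tau(H)-2L-\lambda^2-L-2KL-2\lambda^2\ge\tau(H)-\Delta.
\]
Take edges $e_1,\dots,e_r$ of $G$ as in P3. Let $\sigma_0=0$ and $\sigma_j=|e_1\cup\dots\cup e_j|$. Each difference $\sigma_j-\sigma_{j-1}$ is positive, divisible by $d$ and at most $\lambda$. Hence successive translates $X+\sigma_j$ overlap, and $\sigma_r\ge rd$. By~\eqref{eq:inv}, all these translates lie in $\Sigma(H)$. Writing $\min X=ad$, we conclude that
\[
\{(a+1)d,(a+2)d,\dots,(a+r)d\}\subseteq\Sigma(H).
\]
This proves Proposition~\ref{prop:AP}.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:limits}}\label{sec:limits}
(i) Let $m=2r$ with $r\ge4$, and let $S=\{r-1,2r-2\}$, so that $T=\{2,r+1\}$. The longest interval in $[m]\setminus T$ is $[r+2:2r]$. For each $d\ge2$, at most $r-1$ multiples of $d$ lie in $[m]\setminus T$. Hence $h=b=r-1$, and $\ell^*\ge r$ by Theorem~\ref{thm:exact}(i).

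Split the messages into two halves of size $r$. Send $2$ Vandermonde combinations of the first half and $r-2\ge2$ of the second. A user that lacks two messages decodes both. A user that lacks $r+1$ messages lacks at least one in each half. It cannot lack both $3$ or more in the first half and $r-1$ or more in the second, so it decodes one half entirely. Thus $\ell^*=r=m-h-1$.

(ii) Let $\Gamma=\{i+(2k+1)j:i,j\in[0:k]\}$, and choose $S$ so that $T=[m]\setminus\Gamma$. Form $k$ groups of $2k+1$ messages, leaving $k$ messages aside. For each group, send the differences between one message and the other $2k$. The length is $2k^2=m-2k$. A user that holds some but not all of a group decodes a new message. Every user is of this kind, since otherwise the number of messages it lacks would belong to $\Gamma$. So $\ell^*\le m-2k$.

If three elements of $\Gamma$ with coordinates $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ are consecutive terms of a progression, then $i_1+i_3-2i_2\in[-2k:2k]$ is divisible by $2k+1$. It is therefore zero, and so is $j_1+j_3-2j_2$. Along a progression in $\Gamma$, both coordinates thus form progressions in $[0:k]$, and they are not both constant. Hence $h\le k+1$, and $m-h-\ell^*\ge k-1\ge\sqrt{m/2}-2$.\hfill$\blacksquare$

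\section{Conclusion and Future Works}\label{sec:conclusion}
For every $S$ and $t$, the optimal length of the complete--$S$ PICOD$(t)$ is $(1-o(1))(m-h)$, and it equals $m-h$ when $h\ge\lfloor m/2\rfloor$. Vector and nonlinear codes can therefore improve on scalar linear codes only in lower order terms. Two questions remain open.
\begin{itemize}
\item The largest value of $m-h-\ell^*$ is $O(m^{2/3}\log^5m)$, and it is $\Omega(\sqrt m)$ for infinitely many $m$. We do not know the correct exponent.
\item The exact value of $\ell^*$ for $h<\lfloor m/2\rfloor$ is unknown in general, and questions about designs arise at once. Take $t=1$, $m=2r\ge4$ and $S=\{r-1\}\cup[r+1:2r-1]$. A code shorter than $r+1$ has $\tau(H)\ge r$ in Lemma~\ref{lem:code}. Every $(r-1)$-set then lies in a closed set of size $r$, which is unique because no closed set has size $r-1$. Such a code can thus exist only if there is a Steiner system with parameters $(r-1,r,2r)$.
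\end{itemize}

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:LT}, following~\cite{LT}]
Put $B_i=I\setminus I_i$. We need a nonempty $P$ with $|\bigcap_{i\in P}B_i|=|P|-1$, and we use induction on $\alpha$. If some $B_i$ is empty, as happens when $\alpha=0$, take $P=\{i\}$.

Otherwise let $c_y$ be the number of indices $i$ with $y\in B_i$. Over the pairs $(i,y)$ with $y\in B_i$, the sum of $1/|B_i|$ is $\alpha+1$, while the sum of $1/c_y$ is at most $\alpha$. So some pair has $c_y>|B_i|$. Choose $|B_i|$ indices $j\ne i$ with $y\in B_j$. Apply the induction hypothesis to the intersections of these sets with $B_i\setminus\{y\}$, obtaining $P'$. For $P=P'\cup\{i\}$ the intersection has $(|P'|-1)+1=|P|-1$ elements.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:arith}]
(i) Let $g=\gcd(d,d')$, $p=d/g$ and $p'=d'/g$. Given $y\in[(p'-1)p:2\lambda p']$, choose $i\in[0:p'-1]$ with $ip\equiv y\pmod{p'}$. Then $y=ip+jp'$ with $i,j\in[0:2\lambda]$, so $\min X+\min Y+gy\in X+Y$. The endpoints of the range of $y$ differ by $2\lambda+(p'-1)(2\lambda-p)\ge2\lambda$. Since $g$ divides $\min X+\min Y$, we obtain a $g$-segment.

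(ii) Let $R_j$ be the set of residues modulo $d$ of the subset sums of $\delta_1,\dots,\delta_j$. The $d+1$ sets $\{0\}=R_0\subseteq\dots\subseteq R_d$ cannot all be distinct, so $R_j=R_{j-1}$ for some $j$. Then $R_{j-1}$ contains $0$ and is closed under adding $\delta_j$. It thus contains all multiples of $d':=\gcd(d,\delta_j)$ modulo $d$, and $d'\le d/2$.

Let $x=\min X$, and let $y\in[x+\lambda d:x+2\lambda d]$ be a multiple of $d'$. Choose a subset sum $\sigma\equiv y\pmod d$. As $0\le\sigma\le\lambda d$, the number $y-\sigma$ is a multiple of $d$ in $[x:x+2\lambda d]$, and so it belongs to $X$. Hence every such $y$ lies in the sumset. The endpoints of the range of $y$ are multiples of $d'$ and differ by $\lambda d\ge2\lambda d'$, so we obtain a $d'$-segment.
\end{IEEEproof}

\end{document}
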